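\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A short proof for circuits through prescribed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{circuits; closed trails; odd cuts.}
\subjclass[2020]{05C38, 05C40, 05C45}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Knappe and Pitz that in a connected graph, every set of at most $k$ edges lies on a closed trail precisely when every odd cut has more than $k$ edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

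Which sets of vertices or edges of a graph lie on a common cycle? For vertices, Dirac~\cite{Dirac} showed that any $k\geq 2$ of them do, provided the graph is $k$-connected. For edges, Lov\'asz~\cite{Lovasz} and Woodall~\cite{Woodall} conjectured that $k$ independent edges of a $k$-connected graph lie on a cycle unless they form an odd cut. H\"aggkvist and Thomassen~\cite{HT} (1982) found such a cycle in $(k+1)$-connected graphs, and Kawarabayashi~\cite{Kawarabayashi} (2002) covered the edges by at most two disjoint cycles under the original hypothesis. A proof of the full conjecture appears in a recent preprint of Li, Liu and Ning~\cite{LLN} (2026).

This paper concerns the analogous question for circuits, that is, for closed trails. Here Knappe and Pitz~\cite[Theorem~1.4]{KP} obtained an exact answer.

\begin{thm}[Knappe and Pitz]\label{thm:main}
Let $G$ be a connected graph and $k\in\mathbb N$. Every set of at most $k$ edges of $G$ lies on a circuit if and only if every odd cut of $G$ has more than $k$ edges.
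\end{thm}

The condition is necessary because a circuit uses an even number of edges of each cut. Conversely, by a theorem of Jaeger~\cite{Jaeger}, the condition places the given edges in a subgraph with all degrees even. The difficulty is to make this subgraph connected, see \cite[Example~1.7]{KP}.

The argument in~\cite{KP}, which is the only earlier proof we know of, adds the prescribed edges to a circuit $H$ one at a time. A contraction and Menger's theorem first reduce the problem to the case where the new edge $e$ is a bridge of $G-E(H)$. That case is settled by adapting Woodall's \emph{Hopping Lemma}~\cite{Woodall}: two sequences of vertex sets are grown from the ends of $e$, and a trail is rerouted back through their levels, while the intervals that the levels span on each segment of $H$ are kept under control.

We give a shorter proof, which relies on no other theorem. It retains three ideas from \cite{KP} and~\cite{Woodall}: growing a set from each end of $e$, counting the edges that leave these sets, and rerouting a trail by a rotation (as also in P\'osa's method~\cite{Posa}). The simplification comes from two changes.

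First, we let the new edge travel along a walk from $H$ to its destination, so that it always has an end on the current circuit. This removes the need for the contraction and for Menger's theorem. Second, we prove the rerouting statement for \emph{all} pairs of disjoint sets around the ends of $e$ that are unions of components of $G-E(H)-e$. The statement then no longer depends on how the sets were grown, and the levels, segments, closures, frontiers and witnessing intervals of~\cite{KP} all disappear. What remains is an induction whose step consists of one pigeonhole argument and one rotation.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite, and may have loops and parallel edges. For a vertex set $X$, the \emph{cut} $\partial X$ consists of the edges with exactly one end in $X$; it is \emph{odd} if $|\partial X|$ is odd.

\begin{dfn}\label{dfn:trails}
A \emph{trail} is a walk without repeated edges, and a \emph{circuit} is a closed trail, possibly a single vertex. The edges of a circuit are ordered cyclically.
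\begin{itemize}
\item The \emph{inner vertices} of a trail $v_0\dots v_r$ are $v_1,\dots,v_{r-1}$.
\item We write $\overline{P}$ for the reverse of a trail $P$, and $PQ$ for $P$ followed by $Q$.
\item A \emph{subtrail} of $Q$ is a stretch of one or more consecutive edges of $Q$ or of $\overline{Q}$.
\item An edge or a trail lies \emph{inside} a vertex set $X$ if all its vertices belong to $X$.
\end{itemize}
\end{dfn}

Since a circuit enters a vertex set as often as it leaves it, we have the following.

\begin{fact}\label{fact:parity}
A circuit that leaves a vertex set $X$ exactly $t$ times uses exactly $2t$ edges of $\partial X$.
\end{fact}

\section{A reduction to the incident edge case}\label{sec:reduction}

All we need is a way to pick up an edge that already touches the circuit.

\begin{thm}\label{thm:incident}
Let $H$ be a circuit through a set $S$ of edges in a graph $G$, and let $e$ be an edge with an end on $H$. If $e$ lies in no odd cut of size at most $|S|+1$, then $G$ has a circuit through $S\cup\{e\}$.
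\end{thm}

This is proved in Section~\ref{sec:incident}. Let us first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:incident}]
By Fact~\ref{fact:parity}, no circuit contains an odd cut, so the condition is necessary.

For sufficiency, we use induction on the number of prescribed edges. A single vertex is a circuit through the empty set. Now let $H_0$ be a circuit through a set $S$ with $|S|<k$, and let $f$ be a further edge. As $G$ is connected, there is a walk that starts on $H_0$ and has edges $f_1,\dots,f_r$ with $f_r=f$. For $i=1,\dots,r$ in turn, the edge $f_i$ has an end on $H_{i-1}$, so Theorem~\ref{thm:incident}, applied to $H_{i-1}$, $S$ and $f_i$, yields a circuit $H_i$ through $S\cup\{f_i\}$. The last circuit $H_r$ passes through $S\cup\{f\}$.
\end{proof}

\section{Proving the incident edge case}\label{sec:incident}

Fix $G$, $H$, $S$ and $e=ab$ as in Theorem~\ref{thm:incident}. We may assume that $e\notin E(H)$. Consider the spanning subgraph
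\[
F:=G-E(H)-e,
\]
whose components we identify with their vertex sets. The two lemmas below do not use that $e$ has an end on $H$, and are symmetric in $a$ and $b$.

\begin{dfn}\label{dfn:pair}
A \emph{separated pair} $(A,B)$ consists of disjoint vertex sets $A\ni a$ and $B\ni b$, each of which is a union of components of $F$.
\end{dfn}

The hypothesis on odd cuts enters only through the following count, which takes the place of \cite[Lemma~4.6]{KP}.

\begin{lemma}\label{lem:piece}
For every separated pair $(A,B)$, the circuit $H$ has a subtrail $P$ with both ends but no inner vertex in $A\cup B$, such that no edge of $P$ lies in $S$, inside $A$ or inside~$B$.
\end{lemma}

\begin{proof}
Suppose that $H$ leaves $A$ exactly $t$ times. The cut $\partial A$ contains $e$ and no edge of $F$, so $|\partial A|=2t+1$ by Fact~\ref{fact:parity}. The hypothesis on $e$ now gives $t>|S|/2$. Likewise, $H$ leaves $B$ more than $|S|/2$ times.

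Cut $H$ into edge-disjoint subtrails at all its visits to $A\cup B$. More than $|S|$ of these begin by leaving $A$ or by leaving $B$, so one such subtrail $P$ has no edge in $S$. Its first edge lies in $\partial A\cup\partial B$, and each later edge starts outside $A\cup B$. Hence none of its edges lies inside $A$ or inside $B$.
\end{proof}

We are looking for a trail from $A$ to $B$ that agrees with $H$ inside these two sets. The next definition, a reduced form of the notion of coherence in \cite{Woodall} and \cite[Definition~4.7]{KP}, makes this precise.

\begin{dfn}\label{dfn:faithful}
A trail $W$ in $G-e$ is \emph{faithful} for a separated pair $(A,B)$ if
\begin{enumerate}[label=(F$_{\arabic*}$)]
\item\label{F1} $W$ starts in $A$, ends in $B$ and uses all edges of $S$,
\item\label{F2} $W$ uses no edge of $F$ inside $A$ or inside $B$, and
\item\label{F3} every subtrail of $H$ inside $A$ or inside $B$ is a subtrail of $W$.
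\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:faithful}
Every separated pair $(A,B)$ has a faithful trail.
\end{lemma}

\begin{proof}
We use induction on the number of vertices outside $A\cup B$. Take $P$ as in Lemma~\ref{lem:piece}. If $P$ has one end in $A$ and the other in $B$, then the rest of $H$, traversed from $A$ to $B$, is faithful: it uses no edge of $F$, and no deleted edge lies in $S$, inside $A$ or inside $B$.

So by symmetry we may assume that both ends of $P$ lie in $A$. Then $P$ has an inner vertex, as it is not an edge inside $A$. Obtain $A'$ from $A$ by adding all components of $F$ that contain an inner vertex of $P$. These components avoid $A\cup B$, so $(A',B)$ is a separated pair with $A\subsetneq A'$. By induction, it has a faithful trail $W'$. If $W'$ starts in $A$, then it is also faithful for $(A,B)$.

Otherwise, $F$ contains a path $Q$ inside $A'\setminus A$, possibly a single vertex, from an inner vertex $p$ of $P$ to the start of $W'$. By \ref{F2} for $W'$, the walk $QW'$ is a trail. Since $P$ lies inside $A'$, it is a subtrail of $W'$ by \ref{F3}. Reversing $P$ if necessary, we may therefore write
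\[
QW'=W_1PW_2 ,
\]
where $W_1$ runs from $p$ to the start $u\in A$ of $P$. Split $P=P_1P_2$ at a visit to $p$, and put
\[
W:=\overline{W_1}\,P_2\,W_2 ,
\]
see Figure~\ref{fig:rotation}. This is a trail in $G-e$, whose edges are those of $QW'$ except those of~$P_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=below:{$u\in A$}] (u) at (0,0) {};
\node[dot,label=below:{$p$}] (p) at (3,0) {};
\node[dot,label=below:{in $A$}] (v) at (6,0) {};
\node[dot,label=below:{in $B$}] (z) at (10,0) {};
\draw[->,thick] (u) to[out=65,in=115] node[above]{$\overline{W_1}$} (p);
\draw[dashed] (u) -- node[below]{$P_1$} (p);
\draw[->,thick] (p) -- node[above]{$P_2$} (v);
\draw[->,thick] (v) -- node[above]{$W_2$} (z);
\end{tikzpicture}
\caption{Dropping $P_1$ and reversing $W_1$ moves the start from $p$ to $u$.}
\label{fig:rotation}
\end{figure}

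We check that $W$ is faithful for $(A,B)$.
\begin{itemize}
\item[(F$_1$)] The trail $W$ starts at $u\in A$ and ends where $W'$ does. It uses all edges of $S$, since $W'$ does and $P_1$ uses none.
\item[(F$_2$)] This holds for $W'$, and the added path $Q$ avoids $A\cup B$.
\item[(F$_3$)] A subtrail of $H$ inside $A$ or inside $B$ is a subtrail of $W'$, and thus of $W_1PW_2$. By the choice of $P$, it shares no edge with $P$. So it is a subtrail of $W_1$ or of $W_2$, and hence of $W$.\qedhere
\end{itemize}
\end{proof}

It remains to close up a faithful trail for the smallest separated pair.

\begin{proof}[Proof of Theorem~\ref{thm:incident}]
Say $a\in V(H)$, and let $A$ and $B$ be the components of $F$ containing $a$ and $b$, respectively. If $A=B$, then we obtain the required circuit by following $H$ from $a$ back to $a$, then a path in $F$ from $a$ to $b$, and then $e$.

Otherwise $(A,B)$ is a separated pair, and Lemma~\ref{lem:faithful} provides a faithful trail $W$. In $F$, choose a path $Q_a$ from $a$ to the start of $W$ and a path $Q_b$ from the end of $W$ to $b$. These lie inside $A$ and inside $B$, respectively. So they are disjoint from each other and, by \ref{F2}, share no edge with $W$. Hence $Q_aWQ_b$ followed by $e$ is a circuit through $S\cup\{e\}$.
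\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Knappe and Pitz ask for conditions under which one particular edge set lies on a circuit \cite[Question~5.1]{KP}. Since Theorem~\ref{thm:incident} only involves cuts that contain $e$, it gives a sufficient condition that tolerates small odd cuts elsewhere in the graph.

\begin{cor}\label{cor:local}
Let $K$ be a connected subgraph of a graph $G$ such that no edge of $K$ lies in an odd cut of $G$ of size at most $k$. Then every set of at most $k$ edges of $K$ lies on a circuit of $G$.
\end{cor}

\begin{proof}
Run the induction of Section~\ref{sec:reduction}, starting from a vertex of $K$. Every circuit that arises meets $K$, so all the walks can be chosen in $K$.
\end{proof}

\end{document}
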